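\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\VN}{VN}
\newcommand{\M}{\mathcal M}

\begin{document}
\title[Hyperreflexivity of derivations of group algebras]{The derivation space of every group algebra is hyperreflexive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Math. Subj. Class.} 43A20, 47B47, 47L05, 22D25.}

\begin{abstract}
The space of derivations of the group algebra $L^1(G)$ is known to be hyperreflexive when $G$ has an open subgroup of polynomial growth. We prove that it is hyperreflexive for every locally compact group $G$, with a constant that does not depend on $G$. The local units on which the earlier results rest are replaced by square zero elements and by traces on subalgebras of the group von Neumann algebra.
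\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Banach algebra. We write $\Der(A)$ for the space of its continuous derivations. For a bounded linear operator $T$ on $A$, put
\[
\dist_r(T,\Der(A))=\sup_{\|a\|\le1}\ \inf_{d\in\Der(A)}\|T(a)-d(a)\|.
\]
This number is at most $\dist(T,\Der(A))$. The space $\Der(A)$ is {\em reflexive} if $\dist_r$ vanishes only on derivations, and {\em hyperreflexive} if $\dist\le C\dist_r$ for some constant $C$. Thus hyperreflexivity means that an operator which is close to some derivation at each point is close to a single derivation.

Shulman \cite{Sh} proved that $\Der(A)$ is hyperreflexive when $A$ is a $C^*$-algebra with $H^2(A,A)=0$. For the group algebra $L^1(G)$ of a locally compact group, the first result was obtained by Alaminos, Extremera and Villena \cite{AEV1}, who treated amenable SIN groups. Samei \cite{Sa} extended it to amenable groups having an open subgroup of polynomial growth, and amenability was removed in \cite{AEV2}. Samei and Soltani Farsani \cite{SS1,SS2} then dealt with cocycles of higher degree and estimated the constants, under the same growth assumption.

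\emph{Is $\Der(L^1(G))$ hyperreflexive for every locally compact group $G$?} The results above say nothing about connected groups of exponential growth, such as $SL_2(\mathbb R)$ or the $ax+b$ group. The growth assumption provides bounded local units, that is, elements $u$ of controlled norm with $u*f=f$ for $f$ in a dense set. These are what separates derivations from multipliers, and in general they do not exist.

Theorem \ref{MT} answers the question affirmatively, with an absolute constant. To separate derivations from multipliers we perturb an approximate identity slightly, so that the part of its spectrum lying above $1$ encodes a prescribed function on $G$ (Lemma \ref{trace}). This requires a trace, and it settles the unimodular case. For the other groups, square zero elements reduce the problem to central measures. These lie in a part of the group von Neumann algebra where a trace is again available.

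\section{The seminorm $\gamma$}

Throughout, $G$ is a locally compact group with modular function $\Delta$ and identity component $G_0$. Convolution in the measure algebra $M(G)$ is written as juxtaposition, and $g\in G$ is identified with the point mass at $g$. We fix an approximate identity $(e_i)$ of $L^1(G)$ consisting of probability densities whose supports shrink to the identity. By Losert's theorem \cite{Lo} (see also \cite{BGM}), the elements of $\Der(L^1(G))$ are the maps $f\mapsto\mu f-f\mu$ with $\mu\in M(G)$.

Let $\lambda$ be the left regular representation and $\VN(G)$ the von Neumann algebra it generates. A normal functional $\psi$ on $\VN(G)$ is identified with the function $g\mapsto\psi(\lambda(g))$. These functions form a dense subspace of $C_0(G)$, and $\psi(\lambda(\mu))=\int\psi\,d\mu$. We write $\|\psi\|_\infty$ for the supremum norm.

\begin{definition}
For $\xi\in M(G)$, let $R_\xi$ be the operator $f\mapsto f\xi$ on $L^1(G)$, and set
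\[
\gamma(\xi)=\dist_r\bigl(R_\xi,\Der(L^1(G))\bigr).
\]
\end{definition}

Then $\gamma$ is a seminorm and $\gamma(\xi)\le\|\xi\|$. Our task is to bound it from below.

\begin{example}\label{sq}
Let $a\in L^1(G)$ and $a^2=0$. Every derivation $d$ satisfies $a\,d(a)+d(a)\,a=0$, whereas $aR_\xi(a)+R_\xi(a)a=a\xi a$. Hence
\[
\|a\xi a\|\le2\gamma(\xi)\|a\|^2 .
\]
\end{example}

\begin{example}\label{comm}
Let $f\in L^1(G)$, and let $\psi$ be a normal functional with $\psi(\lambda(f)y)=\psi(y\lambda(f))$ for all $y\in\VN(G)$. Then $\psi$ annihilates $\lambda(\mu f-f\mu)$ for every measure $\mu$. Hence
\[
|\psi(\lambda(f\xi))|\le\gamma(\xi)\|f\|\,\|\psi\|_\infty .
\]
\end{example}

The next lemma produces many such pairs $f,\psi$.

\begin{lemma}\label{trace}
Let $\mathcal A$ be a $*$-subalgebra of $L^1(G)$. Let $\mathfrak A$ and $\M$ be the norm closure and the weak closure of $\lambda(\mathcal A)$, let $p$ be the unit of $\M$, and let $z$ be a central projection of $\M$. Assume that
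\begin{enumerate}
\item[(a)] $p$ is a strong limit of operators $\lambda(e)$ with $e=e^*\in\mathcal A$ and $\|e\|\le1$;
\item[(b)] there is a normal conditional expectation $E\colon\VN(G)\to\M$ (with $E(1)=p$);
\item[(c)] $\M z$ has a faithful normal semifinite trace $\tau$, and $z$ is the supremum of the supports of the positive elements $c\in\mathfrak A\cap\M z$ with $\tau(c)<\infty$.
\end{enumerate}
Then every functional $\psi=\omega(zE(\,\cdot\,))$ with $\omega\in\M_*$ satisfies
\[
\Bigl|\int\psi\,d\xi\Bigr|\le2\gamma(\xi)\|\psi\|_\infty\qquad(\xi\in M(G)).
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\tau$. The functionals in question are $\psi_x=\tau(xE(\,\cdot\,))$ with $x\in L^1(\M z,\tau)$, and $\|\psi_{x^*}\|_\infty=\|\psi_x\|_\infty\le\|x\|_1$. The elements $c$ in (c) form a convex cone, so their supports increase to $z$. Therefore the union of the corners $s\M s$, where $s=1_{[\delta,\infty)}(c)$ and $\delta>0$, is dense in $L^1(\M z,\tau)$. It is thus enough to prove that
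\begin{equation}\label{sa}
|\psi_x(\lambda(\xi))|\le\gamma(\xi)\|\psi_x\|_\infty
\end{equation}
for a self-adjoint $x$ in such a corner. Note that $\tau(s)<\infty$.

Put $k=\|x\|+2$ and $b=x+ks$. The spectrum of $b$ lies in $\{0\}\cup[2,2k]$. Choose a real $F\in C_c(\mathbb R)$, supported in $[1,\infty)$, with $F(t)=t-k$ on $[2,2k]$. Then $F(b)=x$.

We can write $b=c^{1/2}b_0c^{1/2}$ with $b_0=b_0^*\in\M$. By the Kaplansky density theorem, $b$ is a strong limit of self-adjoint elements of $\mathfrak A$ dominated by $\|b_0\|c$. Hence every strong neighbourhood of $b$ contains in its interior some $\lambda(w)$ with $w=w^*\in\mathcal A$ and $\lambda(w)\le\|b_0\|c+p/2$. Having chosen $w$, choose $\varepsilon>0$ so that $\varepsilon(1+\|w\|)$ is as small as we please. Then use (a) to choose $e$ so that
\[
y=\lambda(w)-\varepsilon^{-1}(p-\lambda(e))
\]
still lies in the given neighbourhood. Put $f=e+\varepsilon w$, and note that $\lambda(e)\le p$. In this way we obtain nets $f_j\in\mathcal A$, $y_j=y_j^*\in\M$ and $\varepsilon_j\to0$ such that $y_j\to b$ strongly and
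\[
\limsup_j\|f_j\|\le1,\qquad\lambda(f_j)=p+\varepsilon_jy_j,\qquad y_j\le\|b_0\|c+p/2 .
\]
Functions in $C_0(\mathbb R)$ act strongly continuously on the set of all self-adjoint operators. So the bounded net $x_j=F(y_j)$ converges strongly to $x$.

We claim that $\|x_j-x\|_1\to0$. Put $q_j=1_{[1,\infty)}(y_j)$ and $c'=2\|b_0\|c$. From $q_j\le q_jy_jq_j$ we get
\[
q_j\le q_jc'q_j .
\]
In particular $q_j\le z$ and $\tau(q_j)\le\tau(c')$. The operators $u_j=x_j(p-s)$ satisfy $u_j=q_ju_j$, and $u_j^*\to(p-s)x=0$ strongly. Therefore
\[
\|u_j\|_2^2=\tau(u_j^*q_ju_j)\le\tau(u_j^*c'u_j)=\tau(c'u_ju_j^*)\to0,
\]
and $\|u_j\|_1\le\tau(c')^{1/2}\|u_j\|_2\to0$. Also $\|(x_j-x)s\|_1\le\tau(s)^{1/2}\|(x_j-x)s\|_2\to0$. Since $x_j-x=u_j+(x_j-x)s$, the claim follows.

As $x_j$ commutes with $\lambda(f_j)$, Example \ref{comm} applies to $f_j$ and $\psi_{x_j}$. It gives
\[
\bigl|\tau\bigl(x_j\lambda(f_j)E(\lambda(\xi))\bigr)\bigr|\le\gamma(\xi)\|f_j\|\,\|\psi_{x_j}\|_\infty .
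\]
Finally, $\|x_j\lambda(f_j)-x_j\|_1\le\varepsilon_j\tau(c')\sup_t|tF(t)|\to0$. Passing to the limit yields \eqref{sa}.
\end{proof}

\begin{example}\label{uni}
Let $G$ be unimodular. Take $\mathcal A=L^1(G)$, $z=1$, and the Plancherel trace, which is finite on $\lambda(f)^*\lambda(f)$ for $f\in C_c(G)$. The lemma then applies to every normal functional on $\VN(G)$. These are dense in $C_0(G)$, so
\[
\|\xi\|\le2\gamma(\xi)\qquad(\xi\in M(G)).
\]
\end{example}

\section{Tools}

This section contains the remaining ingredients of the proof. We begin with two known theorems. The first is a quantitative form of the property $\mathbb B$ of \cite{ABEV}; it is proved in \cite[Section 3]{SS2} with $r=288\pi(1+\sqrt2)$. The second is \cite[Theorem A]{BGM}.

\begin{theorem}\label{B}
There is a constant $r$ with the following property. Let $\phi$ be a bounded bilinear map from $\ell^1(\mathbb Z)\times\ell^1(\mathbb Z)$ to a Banach space. If $\|\phi(b,c)\|\le\alpha\|b\|\|c\|$ whenever $b*c=0$, then $\|\phi(\delta_1,\delta_0)-\phi(\delta_0,\delta_1)\|\le r\alpha$.
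\end{theorem}

\begin{theorem}[Bader, Gelander and Monod]\label{fix}
Let $S$ be a nonempty bounded subset of an $L^1$-space $V$. There is a point $v\in V$ which minimizes $\sup_{s\in S}\|v-s\|$ and is fixed by every isometry of $V$ that preserves $S$.
\end{theorem}

Together they reduce our problem to multipliers. This reduction follows the lines of \cite{AEV2,SS2}; we give the proof to show that it needs no assumption on $G$.

\begin{lemma}\label{red}
There is an absolute constant $C_1$ such that, for every bounded operator $T$ on $L^1(G)$, there are $d\in\Der(L^1(G))$ and $\xi\in M(G)$ with
\[
\|T-d-R_\xi\|\le C_1\dist_r\bigl(T,\Der(L^1(G))\bigr).
\]
\end{lemma}

\begin{proof}
We first show that there is an absolute constant $\kappa$ with the following property. If a group $\Gamma$ acts by linear isometries on an $L^1$-space $V$, and a bounded map $b\colon\Gamma\to V$ satisfies $\|b(gh)-b(g)-g\cdot b(h)\|\le\varepsilon$ for all $g,h$, then some $v\in V$ satisfies
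\begin{equation}\label{qc}
\sup_g\|b(g)-(v-g\cdot v)\|\le\kappa\varepsilon .
\end{equation}
For $\varepsilon=0$ this follows from Theorem \ref{fix}. Suppose that no $\kappa$ works. After scaling and subtracting coboundaries, we obtain $\Gamma_n,V_n,b_n$ with $\varepsilon_n\to0$ and $\|b_n\|_\infty\le2$, for which the infimum over $v$ of the left side of \eqref{qc} is $1$. The group $\prod\Gamma_n$ acts on an ultraproduct of the $V_n$, which is an $L^1$-space, and $(b_n)$ is a bounded cocycle. It is therefore the coboundary of some $(v_n)$. Choosing $g_n$ with $\|b_n(g_n)-(v_n-g_n\cdot v_n)\|\ge1/2$ gives a contradiction.

Now put $\alpha=\dist_r(T,\Der(L^1(G)))$ and $\varepsilon=r^2\alpha$. If $f\in L^1(G)$ and $u,v\in M(G)$ satisfy $uf=fv=0$, then $u(\mu f-f\mu)v=0$ for all $\mu$. Hence $\|uT(f)v\|\le\alpha\|u\|\|f\|\|v\|$. Fix $s,t\in G$ and an arbitrary $f\in L^1(G)$. We apply this estimate to $uT(u'fv')v$, where $u,u'$ are absolutely convergent series in the powers of $s$ with $uu'=0$, and $v',v$ are such series in the powers of $t$ with $v'v=0$. Two applications of Theorem \ref{B} give
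\[
\|T(sft)-sT(ft)-T(sf)t+sT(f)t\|\le\varepsilon\|f\| .
\]
All limits below are weak$^*$ limits in $M(G)$ along a fixed ultrafilter refining the order filter of $(e_i)$. Put $\xi=\lim T(e_i)$ and $S=T-R_\xi$. Integrate the last inequality against $a(s)c(t)$, take $f=e_i$, and pass to the limit. This gives
\[
\|S(ac)-aS(c)-S(a)c\|\le\varepsilon\|a\|\|c\|\qquad(a,c\in L^1(G)).
\]
Put $\tilde S(g)=\lim S(ge_i)$. Taking $a=ge_i$ we get
\begin{equation}\label{ext}
\|S(gc)-gS(c)-\tilde S(g)c\|\le\varepsilon\|c\| ,
\end{equation}
and then $c=he_i$ gives $\|\tilde S(gh)-g\tilde S(h)-\tilde S(g)h\|\le\varepsilon$. Apply \eqref{qc} to $b(g)=\tilde S(g)g^{-1}$ and the conjugation action on $M(G)$. We obtain a measure $\mu$ with $\|\tilde S(g)-(\mu g-g\mu)\|\le\kappa\varepsilon$ for all $g$.

Let $d(f)=\mu f-f\mu$ and $S'=S-d$. By \eqref{ext}, $\|S'(gc)-gS'(c)\|\le(\kappa+1)\varepsilon\|c\|$. Integration gives $\|S'(ac)-aS'(c)\|\le(\kappa+1)\varepsilon\|a\|\|c\|$. Since $\lim S'(e_i)=0$, it follows that $\|S'\|\le(\kappa+1)r^2\alpha$.
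\end{proof}

We shall use the following facts from the structure theory of locally compact groups (see \cite{Iw,MZ}).

\begin{theorem}[Gleason, Iwasawa and Yamabe]\label{str}
\leavevmode
\begin{enumerate}
\item For every neighbourhood $U$ of the identity there are an open subgroup $H$ of $G$ and a compact normal subgroup $K\subseteq U$ of $H$ such that $L=H/K$ is a connected Lie group and the universal covering $\tilde L\to L$ lifts to a continuous homomorphism $\tilde L\to H$.
\item $G_0$ has a largest compact normal subgroup $C_0$, and $G_0/C_0$ is a Lie group. Moreover, $G_0$ is the product of $C_0$ and the centralizer of $C_0$ in $G_0$.
\end{enumerate}
\end{theorem}

Let $\Ad_0$ denote the representation of $G$, by conjugation, on the Lie algebra of $G_0/C_0$. The next lemma belongs to the theory of bounded elements \cite{Ti,Tr}. The first half of its proof is the sorting argument of Dicman's lemma.

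\begin{lemma}\label{bdd}
If the conjugacy class of $h\in G$ is relatively compact, then $\Delta(h)=1$.
\end{lemma}

\begin{proof}
We have $\Delta(h)=\Delta_{G/G_0}(hG_0)\,|\det\Ad_0h|^{-1}$, and we treat the two factors separately.

For the first we may assume that $G$ is totally disconnected. Let $U$ be a compact open subgroup and $Q$ the closure of the class of $h$. Choose $c_1,\dots,c_m\in Q$ with $Q\subseteq\bigcup c_iU$. Since $Q$ is invariant under conjugation, each coset $gU$ with $g\in Q^k$ has the form $c_{i_1}\cdots c_{i_k}U$. The lexicographically least such sequence of indices is nondecreasing, because $c_ic_j\in c_jQ$. Thus $Q^kU$ consists of at most $(k+1)^m$ cosets. It contains $Uh^k$, so $\Delta(h)^k\le(k+1)^m$ for all $k$. The same holds for $h^{-1}$, whence $\Delta(h)=1$.

For the second factor put $A=\Ad_0h$, and let $\mathfrak s$ be the real spectral subspace of $A$ for the eigenvalues of modulus less than $1$. If $X\in\mathfrak s$, then $\ad X$ and $\ad AX$ are nilpotent, and the commutators $\exp(tX)\exp(-tAX)$ stay in a compact subset of $G_0/C_0$. Their image under the adjoint representation is a bounded polynomial in $t$, so $\ad(X-AX)=0$. Since $1-A$ is invertible on $\mathfrak s$, the subspace $\mathfrak s$ is central. The identity component of the centre of $G_0/C_0$ is a closed vector subgroup, so boundedness of $\exp t(X-AX)$ forces $X=0$. Thus $\mathfrak s=0$. The same holds for $h^{-1}$, whence $|\det A|=1$.
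\end{proof}

We write $m_K$ for the normalized Haar measure of a compact subgroup $K$.

\begin{lemma}\label{tight}
Let $H$ and $K$ be as in Theorem \ref{str}. Let $\mathcal K$ be a nonempty weak$^*$ compact convex subset of $m_KM(G)m_K$ that is invariant under conjugation by $H$. If all elements of $\mathcal K$ have the same norm, then some element of $\mathcal K$ commutes with $H$.
\end{lemma}

\begin{proof}
Let $\rho$ be the common norm and let $\varepsilon>0$. The sets $\{\eta:|\eta|(V)>\rho-\varepsilon\}$, with $V$ open and relatively compact, form a directed weak$^*$ open cover of $\mathcal K$. Hence there is a compact set $F_\varepsilon$ with $|\eta|(G\setminus F_\varepsilon)<\varepsilon$ for all $\eta\in\mathcal K$.

The group $L=H/K$ acts continuously and affinely on $\mathcal K$. It suffices to show that it acts through an amenable quotient. The Lie algebra of a nonamenable quotient contains $\mathfrak{sl}_2(\mathbb R)$, and this subalgebra lifts by Levi's theorem. Let $\Sigma$ be the universal cover of $SL_2(\mathbb R)$. By Theorem \ref{str}(1), it is thus enough to show that for every continuous homomorphism $\phi\colon\Sigma\to H$, the group $\phi(\Sigma)$ centralizes the support of each $\eta\in\mathcal K$.

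Let $X\in\mathfrak{sl}_2(\mathbb R)$ be nilpotent and put $u_t=\phi(\exp tX)$. For each $g\in G$ the map $t\mapsto\Ad_0(u_tgu_t^{-1})$ is a polynomial. The set $O$ of those $g$ for which it is not constant is open, and for $g\in O$ the element $u_tgu_t^{-1}$ eventually leaves $F_\varepsilon$. As $u_t\eta u_t^{-1}\in\mathcal K$, Fatou's lemma gives $|\eta|(O)\le\varepsilon$ for every $\varepsilon$. So $O$ misses the support of $\eta$.

Let $g$ belong to this support and put $\phi'=g\phi(\cdot)g^{-1}$. Since nilpotent elements span $\mathfrak{sl}_2(\mathbb R)$, we have $\Ad_0\phi'=\Ad_0\phi$. Since $\mathfrak{sl}_2(\mathbb R)$ is perfect, $\phi'$ and $\phi$ agree modulo $C_0$. Now every continuous homomorphism from $\Sigma$ to a compact group is trivial. By Theorem \ref{str}(2), this shows first that $\phi(\Sigma)$ centralizes $C_0$. The map $s\mapsto\phi'(s)\phi(s)^{-1}$ is then a homomorphism into $C_0$, so it is trivial too. Hence $g$ commutes with $\phi(\Sigma)$.
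\end{proof}

Recall that the Plancherel weight $\varphi$ on $\VN(G)$ satisfies $\varphi(\lambda(f)^*\lambda(f))=\int|f|^2$ for $f\in C_c(G)$, and that its modular group is given by $\sigma_t(\lambda(g))=\Delta(g)^{it}\lambda(g)$. We refer to \cite{Ta} for this and for the other facts on weights used below. Dixmier \cite{Di} proved that the von Neumann algebra of a connected Lie group is semifinite. We need a version that also yields elements of finite trace in the reduced $C^*$-algebra. We derive it from the following theorem of \cite{Di,Pu}, which also underlies Dixmier's result.

\begin{theorem}[Dixmier and Puk\'anszky]\label{DP}
Let $P$ be a connected, simply connected Lie group whose Lie algebra is isomorphic to an algebraic Lie algebra of real matrices, and let $N=[P,P]$. Then $N$ is of type I, and the orbit space $\widehat N/P$ is countably separated.
\end{theorem}

\begin{lemma}\label{Lie}
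Let $L$ be a connected Lie group. There are a central projection $z\in\VN(L)$ and a positive self-adjoint operator $D$, affiliated with $\VN(L)$ and with support $z$, such that
\begin{enumerate}
\item[(i)] $\sigma_t(y)=D^{it}yD^{-it}$ for $y\in\VN(L)z$;
\item[(ii)] $z$ is the supremum of the supports of the positive elements $c\in C_r^*(L)\cap\VN(L)z$ on which the weight $\varphi(D^{-1}\,\cdot\,)$ is finite;
\item[(iii)] $z\lambda(\theta)\ne0$ for every nonzero $\theta\in M(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize the Lie algebra $\mathfrak l$ of $L$ by matrices. Let $\mathfrak p$ be its algebraic hull and $P$ the corresponding simply connected group. Then $[\mathfrak p,\mathfrak p]=[\mathfrak l,\mathfrak l]$, and $\tilde L$ is a closed normal subgroup of $P$ containing $N=[P,P]$. A matrix commuting with $\mathfrak l$ commutes with $\mathfrak p$. Hence the centre of $\tilde L$ is central in $P$, and $P$ acts on $L$.

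Let $\mathfrak z$ be the centre of $\mathfrak l$, and let $B$ be the analytic subgroup of $L$ with Lie algebra $\mathfrak b=[\mathfrak l,\mathfrak l]+\mathfrak z$. It is closed, being the identity component of the inverse image of the closed group $\Ad[L,L]$. It is normal and unimodular. The character $\chi(g)=|\det(\Ad g|_{\mathfrak b})|^{-1}$ of $P$ induces the modular function on $L$. Since $B$ is a $P$-equivariant quotient of $N\times\mathfrak z$, Theorem \ref{DP} shows that $B$ is of type I and that $X/P$ is countably separated, where $X$ is the spectrum of $C_r^*(B)$. The action on $X$ factors through the abelian group $P/N$.

By Glimm's theorem \cite{Gl}, countable separation implies that each orbit $P\pi$ is canonically homeomorphic to $P/P_\pi$, where $P_\pi$ is the stabilizer, and that $X/P$ has a dense open Hausdorff subset. So there is a dense open invariant set $\Omega\subseteq X$ in which all orbits are relatively closed.

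Let $\nu$ be the Plancherel measure on $X$. Each $g\in P$ scales the Haar measure of $B$, and hence $\nu$, by the factor $\chi(g)^{\pm1}$, with a fixed sign. Disintegrate $\nu$ over $X/P$. By Fubini's theorem, almost every orbit carries a nonzero $\sigma$-finite measure that is scaled in the same way by almost every $g$, and hence by every $g$. An element of $P_\pi$ fixes the orbit $P\pi$ pointwise, because $P/N$ is abelian. Therefore
\begin{equation}\label{stab}
\chi(P_\pi)=\{1\}\quad\text{for $\nu$-almost every }\pi .
\end{equation}

Let $I$ be the ideal of $C^*_r(B)$ with spectrum $\Omega$, and let $a$ be a strictly positive element of $I$. Put $U_n=\{\pi:\|\pi(a)\|>1/n\}$ and
\[
d_n(\pi)=\sup\{\chi(g):g\in P,\ g^{-1}\pi\in U_n\},
\]
with $\sup\emptyset=0$. This function is lower semicontinuous, $d_n(g\pi)=\chi(g)d_n(\pi)$, and $d_n\ge1$ on $U_n$. The set $U_n$ lies in the compact subset $\{\pi:\|\pi(a)\|\ge1/n\}$ of $\Omega$, which meets each orbit in a compact set. By \eqref{stab}, $d_n$ is thus finite almost everywhere. By the Borel--Cantelli lemma we can choose $\varepsilon_n>0$ so that $d=\sum\varepsilon_nd_n$ is finite almost everywhere. Note that $d>0$ exactly on $\Omega$.

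The centre of $\VN(B)\subseteq\VN(L)$ is $L^\infty(X,\nu)$. Let $z$ and $D$ correspond to $1_\Omega$ and $d$. For $g\in L$ we have $\lambda(g)z\lambda(g)^{-1}=z$ and $\lambda(g)D\lambda(g)^{-1}=\Delta_L(g)^{-1}D$. So $z$ is central and (i) holds.

Put $a_n=(a-1/n)_+$. It is a multiplier of $C_r^*(L)$. The operator $b_n=D^{-1/2}a_n$ is bounded, since $d\ge\varepsilon_n$ on $U_n$. It belongs to $\VN(B)$, which lies in the centralizer of $\varphi$. So for $f\in C_c(L)$ the element $c=a_n\lambda(f)^*\lambda(f)a_n$ of $C_r^*(L)$ satisfies
\[
\varphi(D^{-1}c)=\varphi\bigl(b_n\lambda(f)^*\lambda(f)b_n\bigr)\le\|b_n\|^2\int|f|^2<\infty .
\]
The supports of the $a_n$ increase to $z$, which proves (ii).

Finally, $I$ is an essential ideal, so $z\lambda_B$ is weakly equivalent to $\lambda_B$. Since $z$ is $L$-invariant, $z\lambda_L$ is induced from $z\lambda_B$. Induction preserves weak equivalence. Hence $z\lambda_L$ is injective on $L^1(L)$, and therefore on $M(L)$.
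\end{proof}

\section{Main theorem}

We can now answer the question raised in the introduction.

\begin{theorem}\label{MT}
There is an absolute constant $C$ such that, for every locally compact group $G$ and every bounded linear operator $T$ on $L^1(G)$,
\[
\dist\bigl(T,\Der(L^1(G))\bigr)\le C\dist_r\bigl(T,\Der(L^1(G))\bigr).
\]
\end{theorem}

\begin{proof}
We shall prove that
\begin{equation}\label{key}
\|\xi\|\le(48r+2)\gamma(\xi)\qquad(\xi\in M(G)).
\end{equation}
This is enough. Indeed, let $\alpha=\dist_r(T,\Der(L^1(G)))$, and take $d$ and $\xi$ from Lemma \ref{red}. Then $\gamma(\xi)\le(1+C_1)\alpha$, so that
\[
\|T-d\|\le C_1\alpha+\|\xi\|\le\bigl(C_1+(48r+2)(1+C_1)\bigr)\alpha .
\]
By Example \ref{uni} we may assume that $G$ is not unimodular.

{\bf Case 1}. Suppose that $\xi$ is central. We show that $\|\xi\|\le2\gamma(\xi)$.

The modular group fixes the centre of $\VN(G)$, so $\Delta^{it}\cdot\xi=\xi$ for all $t$, where the dot denotes multiplication by a function. Thus $\xi$ is carried by $G_1=\ker\Delta$. Take $H$, $K$ and $L$ as in Theorem \ref{str}, and put $\xi_K=m_K\xi$ and $p=\lambda(m_K)$. As $U$ shrinks, $\xi_K$ tends weak$^*$ to $\xi$. It therefore suffices to show that $\|\xi_K\|\le2\gamma(\xi)$.

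Let $\mathcal Z$ be the $*$-algebra of the measures in $m_KM(G)m_K$ that commute with $H$ and are carried by $G_1$. It contains $m_K$ and $\xi_K$. Regard $C_c(L)$ as a subalgebra of $L^1(G)$, and set
\[
\mathcal A=\operatorname{span}\{\theta f:\theta\in\mathcal Z,\ f\in C_c(L)\}.
\]
The weak closure $\M$ of $\lambda(\mathcal A)$ has unit $p$. It is generated by the two commuting algebras $\lambda(\mathcal Z)$ and $p\VN(H)\cong\VN(L)$. Take $z$ and $D$ from Lemma \ref{Lie}; then $z$ is central in $\M$.

We check the hypotheses of Lemma \ref{trace}. An approximate identity in $C_c(L)$ gives (a). The algebra $\M$ is invariant under $\sigma$, and $\varphi$ is semifinite on it because it contains $\lambda(C_c(L))$. By Takesaki's theorem there is a normal conditional expectation from $p\VN(G)p$ onto $\M$ that commutes with $\sigma$. Composing it with $y\mapsto pyp$ gives the map $E$ in (b). On $\M z$ we have $\sigma_t=\Ad D^{it}$: this is Lemma \ref{Lie}(i) on $\VN(L)z$, and both automorphisms fix $\lambda(\mathcal Z)z$. Hence $\tau=\varphi(D^{-1}\,\cdot\,)$ has trivial modular group, so it is a faithful normal semifinite trace on $\M z$. Condition (c) follows from Lemma \ref{Lie}(ii).

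Put $\Phi(\eta)=zE(\lambda(\eta))$ for $\eta\in M(G)$. This map is weak$^*$ continuous, and $\Phi(\xi)=z\lambda(\xi_K)$. By Lemma \ref{trace} and the Hahn--Banach theorem, there is a measure $\eta$ with
\[
\Phi(\eta)=\Phi(\xi)\quad\text{and}\quad\|\eta\|\le2\gamma(\xi).
\]
We may replace $\eta$ by $m_K\eta m_K$. Let $\mathcal K$ be the set of the measures of least norm in
\[
\{\eta\in m_KM(G)m_K:\Phi(\eta)=\Phi(\xi)\}.
\]
It is nonempty, convex and weak$^*$ compact. It is invariant under conjugation by $H$, since $\Phi(h\eta h^{-1})=\lambda(h)\Phi(\eta)\lambda(h)^{-1}$ and $\Phi(\xi)$ commutes with $\lambda(H)$. By Lemma \ref{tight}, we may assume that $\eta$ commutes with $H$.

Next, $\Phi(\Delta^{it}\cdot\eta)=\sigma_t(\Phi(\eta))=\Phi(\xi)$. The averages of $\Delta^{it}\cdot\eta$ over $|t|\le n$ converge in norm to the restriction $\eta_1$ of $\eta$ to $G_1$. So $\Phi(\eta_1)=\Phi(\xi)$ and $\eta_1\in\mathcal Z$. Consequently $\theta=\eta_1-\xi_K$ satisfies $z\lambda(\theta)=0$, and hence $z\lambda(\theta\theta^*)=0$.

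Since $H$ is open, restriction of measures to $H$ extends to a faithful normal conditional expectation from $\VN(G)$ onto $\VN(H)$. Applying it, we get $z\lambda((\theta\theta^*)|_H)=0$. The measure $(\theta\theta^*)|_H$ is $K$-invariant, so it vanishes by Lemma \ref{Lie}(iii). Faithfulness now gives $\theta=0$. Hence $\|\xi_K\|=\|\eta_1\|\le2\gamma(\xi)$.

{\bf Case 2}. Let $\xi$ be arbitrary, and write $\gamma=\gamma(\xi)$. We show that $\xi$ is close to a central measure.

Fix $h\in G$ with $\Delta(h)\ne1$. By Lemma \ref{bdd}, the conjugacy class of $h^{n!}$ is not relatively compact for any $n$. Hence there is a net $(s_j)$ such that $s_j^{-1}h^ks_j$ tends to infinity for every $k\ne0$. For a compact set $F$ and finitely many values of $k$, the sets $h^ks_jF$ are then eventually disjoint, and so are the sets $Fs_j^{-1}h^k$. Therefore, for measures $y_k$ with $\sum\|y_k\|<\infty$,
\begin{equation}\label{sep}
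\lim_j\Bigl\|\sum_kh^ks_jy_k\Bigr\|=\lim_j\Bigl\|\sum_ky_ks_j^{-1}h^k\Bigr\|=\sum_k\|y_k\| .
\end{equation}

Let $b=\sum b_kh^k$ and $c=\sum c_kh^k$ have norm one and satisfy $bc=0$. We claim that $y=b\xi c$ satisfies
\begin{equation}\label{bc}
\|y\|\le8\gamma .
\end{equation}
As in \cite[Example 2.4]{ABESV}, the zero product $bc$ gives rise to square zero elements of the form $cxb$. For $s,t\in G$ and $n\ge0$, put
\[
a_1=cse_ib,\qquad a_2=h^ncte_ib .
\]
All four products of $a_1$ and $a_2$ vanish. Applying Example \ref{sq} to $a_1+a_2$ and to $a_1-a_2$, we get $\|a_1\xi a_2+a_2\xi a_1\|\le8\gamma$. On taking the weak$^*$ limit in $i$, we see that
\[
\Theta_n=csyh^ntb+h^nctysb
\]
has norm at most $8\gamma$. Consequently
\[
\|(h^ncsy-csyh^n)\,tb\|=\|h^n\Theta_0-\Theta_n\|\le16\gamma .
\]
Now use \eqref{sep}, first with $t=s_j^{-1}$ and then with $s=s_j$. This gives
\[
\sum_k\|c_{k-n}y-c_kyh^n\|\le16\gamma .
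\]
The left side is at least $\|y\|\sum_k\bigl||c_{k-n}|-|c_k|\bigr|$, which tends to $2\|y\|$ as $n\to\infty$. This proves \eqref{bc}.

By Theorem \ref{B}, $\|h\xi-\xi h\|\le8r\gamma$. Every element of $G$ is a product of at most two elements outside $G_1$, so $\|g\xi g^{-1}-\xi\|\le16r\gamma$ for all $g\in G$. Theorem \ref{fix}, applied to the conjugation orbit of $\xi$, yields a central measure $\xi_0$ with $\|\xi-\xi_0\|\le16r\gamma$. By Case 1,
\[
\|\xi_0\|\le2\gamma(\xi_0)\le2(1+16r)\gamma ,
\]
and \eqref{key} follows.
\end{proof}

\begin{remark}
For unimodular groups the proof consists of Lemma \ref{red} and Example \ref{uni} alone. In that case it uses no structure theory.
\end{remark}

\begin{corollary}
For every locally compact group $G$, the space $\Der(L^1(G))$ is reflexive. That is, if a bounded operator $T$ on $L^1(G)$ maps each $f$ into the closure of $\{\mu f-f\mu:\mu\in M(G)\}$, then there is a single measure $\mu$ with $T(f)=\mu f-f\mu$ for all $f$.
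\end{corollary}

\end{document}
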